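\documentclass[twocolumn,prb,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Jm}{J_{\min}}
\newcommand{\JM}{J_{\max}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{A robust CNOT gate with a pulse count nearly logarithmic in the spread of the exchange interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a controlled-NOT (CNOT) gate for two spins whose exchange coupling is known only to lie between $\Jm$ and $\kappa\Jm$. It uses exchange pulses and single qubit gates, with no characterisation, measurement or ancilla. The best composite sequences of equal pulses need of order $\kappa\ln(1/\epsilon)$ pulses to reach error $\epsilon$. We show that $(\ln\kappa)^{1+o(1)}\ln(1/\epsilon)$ pulses suffice, and that $\mathcal{O}(\kappa^{1/r}\ln(1/\epsilon))$ suffice if only a fixed number $r$ of pulse durations is available. Lower bounds show that the exponents of $\ln\kappa$ and of $\kappa$ cannot be reduced. The same sequences minimise the total exchange time to within a constant factor.
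\end{abstract}

\maketitle

\section*{Introduction}

A large quantum computer will contain many pairs of coupled qubits, and no fabrication process will make their couplings equal. Either every pair is calibrated and given its own control sequence, or one sequence must work for them all. This work concerns the cost of the second option when the couplings are spread over orders of magnitude.

Phosphorus donors in silicon~\cite{Kane} provide the standard example. Their exchange coupling $J$ decays exponentially with separation and oscillates on the scale of the lattice~\cite{Koiller,Wellard}, so that small placement errors produce a large ratio $\kappa=\JM/\Jm$. The BB1 composite rotation~\cite{Wimperis} was adapted to uncertain two-qubit couplings by Jones~\cite{Jones} and Hill~\cite{Hill}. Testolin, Hill, Wellard and Hollenberg~\cite{Testolin} applied it to donors. They found that concatenating it is expensive, and that it helps only for $0<J<2J_0$, where $J_0$ is the design value. They therefore proposed characterising each pair before applying one level of correction.

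Composite two-qubit gates have since been shortened and taken to higher order~\cite{Ichikawa,Ivanov}, and they remain in use in proposals for spin qubits~\cite{Wu}. For pulses of equal duration the design problem was solved by Low, Yoder and Chuang~\cite{LYC}, whose method is now called quantum signal processing (QSP). With the optimal polynomial approximation of the sign function~\cite{EY}, it gives a CNOT gate of error $\epsilon$ from $\mathcal{O}(\kappa\ln(1/\epsilon))$ pulses. To our knowledge this is the best scaling available without characterisation. Robust phase estimation~\cite{Kimmel} and resonant conditional rotations~\cite{Kalra} also accommodate a wide range of couplings, but they rely on measurements made on the individual pair.

In this paper we remove the linear dependence on $\kappa$. For every $\kappa\geq2$, $0<\epsilon\leq1/10$ and integer $r\geq1$, we construct a sequence with at most $r$ distinct exchange pulse durations whose error is at most $\epsilon$ for all $J\in[\Jm,\JM]$. Its number of exchange pulses, $N$, and total exchange time, $T$, satisfy
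\begin{equation}
N\leq C\,\Phi(r)\,\kappa^{1/r}\ln\frac1\epsilon,\qquad
T\leq\frac{C}{\Jm}\ln\frac1\epsilon .
\label{eq:main}
\end{equation}
Here and below $\hbar=1$, $C$ denotes absolute constants, and
\begin{equation}
\Phi(r)=r\,e^{C\sqrt{\Lambda\ln\Lambda}}=r^{1+o(1)},\quad \Lambda=\ln(r+16).
\label{eq:Phi}
\end{equation}
A second duration already replaces $\kappa$ by $\sqrt\kappa$. The choice $r=\lceil\ln\kappa\rceil$ gives an exponential saving,
\begin{equation}
N\leq(\ln\kappa)^{1+o(1)}\ln\frac1\epsilon\qquad(\kappa\to\infty).
\label{eq:log}
\end{equation}
We also prove that every sequence with this accuracy has $N\geq0.12\,\kappa^{1/r}$, $N\geq[1-o(1)]\ln\kappa/\ln\ln\kappa$, and $T$ at least of order $\Jm^{-1}\ln(1/\epsilon)$.

The construction draws on several known ideas. Geometrically spaced durations are familiar from phase estimation~\cite{Kitaev,Kimmel}. Logic can be performed by products of group elements~\cite{Barrington,Cleve}, and in particular by rotations of one qubit controlled by classical bits~\cite{AMP,Maslov}. QSP sequences can be nested~\cite{Rossi}. We also use carry-lookahead logic~\cite{Weinberger} and the OR reduction of H{\o}yer and \v{S}palek~\cite{HS}. The difficulty here is that the input is an unknown real number. There is nowhere to store its digits, some of them are always ambiguous, and the long pulses must be used sparingly if $T$ is to remain small.

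\section{Constructing a CNOT gate from step functions}
\label{sec:steps}

We use the control model of Ref.~\onlinecite{Testolin}. With $X,Y,Z$ the Pauli matrices, the interaction is
\begin{equation}
H=J(X\otimes X+Y\otimes Y+Z\otimes Z),
\end{equation}
where $J$ is constant during the gate. A sequence has the form
\begin{equation}
U(J)=L_Ne^{-iHt_N}L_{N-1}\cdots L_1e^{-iHt_1}L_0 .
\label{eq:model}
\end{equation}
Each $L_k$ is a product of ideal single qubit gates. The $L_k$ and the durations $t_k>0$ do not depend on $J$, and $T=\sum_kt_k$. The error is $1-\mathcal{F}$, where $\mathcal{F}=|\Tr(U_{\rm CNOT}^\dagger U)|/4$.

Two exchange pulses isolate the Ising term exactly~\cite{Hill},
\begin{equation}
(Z\otimes I)e^{-iHt}(Z\otimes I)e^{-iHt}=e^{-2iJt\,Z\otimes Z}.
\label{eq:ising}
\end{equation}
Write $E(\theta)=e^{i\theta Z}$ and $\tau=2\Jm t$. This operation applies $E(\tau x)$ to the target, where $x=-J/\Jm$ if the control is $|0\rangle$ and $x=J/\Jm$ if it is $|1\rangle$. Adding fixed rotations $R_k\in SU(2)$ on the target produces a \emph{word},
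\begin{equation}
V(x)=R_0E(\tau_1x)R_1\cdots E(\tau_\ell x)R_\ell .
\end{equation}
We call $\ell$ its length and $\sum_k\tau_k$ its weight. Thus $N$ is twice the length and $\Jm T$ is the weight. Since $XE(\theta)X=E(-\theta)$, both $V(x)^{-1}$ and $V(-x)$ are words with the same durations as $V$.

Distances are measured in the operator norm, so errors in the factors of a product of unitaries at most add. For $V,V'\in SU(2)$,
\begin{equation}
\|V-V'\|^2=2-\Tr(V^\dagger V').
\label{eq:norm}
\end{equation}
We call $V$ a \emph{step} of height $\alpha$ and accuracy $\delta$ if it is within $\delta$ of $I$ on $[-\kappa,-1]$ and within $\delta$ of $E(\alpha)$ on $[1,\kappa]$. A step of height $\pi/2$ approximates the controlled-$iZ$ gate. A phase gate on the control and two Hadamard gates on the target turn this into a CNOT gate, and Eq.~(\ref{eq:norm}) gives
\begin{equation}
1-\mathcal{F}\leq\delta^2/2 .
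\label{eq:fid}
\end{equation}

Our building blocks come from the QSP factorisation~\cite{LYC,Haah,Chao}, in the following form. \emph{Let $P(\theta)=\sum_{|j|\leq n}c_je^{2ij\theta}$ satisfy $|P|\leq1$. Then $P$ is the upper left entry of a product of $2n$ factors $E(\theta)$ and fixed rotations. If the $c_j$ are real, all the fixed rotations may be taken about $Y$.}

We recall the proof. Put $z=e^{2i\theta}$. The Fej\'er--Riesz theorem gives a polynomial $\tilde P(z)$ of degree at most $2n$ with $|P|^2+|\tilde P|^2=1$. Hence $v(z)=(z^nP,\tilde P)^{\rm T}$ is a unit vector for $|z|=1$, and its highest and constant coefficient vectors are orthogonal. Choose $R_0\in SU(2)$ with its first and second columns along these two vectors. Then $v=R_0\,\mathrm{diag}(z,1)\,v'$, where $v'$ is a polynomial unit vector of lower degree. Repeating this $2n$ times and using $\mathrm{diag}(z,1)=e^{i\theta}E(\theta)$ gives the product. For real $c_j$ we may take $\tilde P$ and every $R_k$ real, and real elements of $SU(2)$ are rotations about $Y$.

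This has a useful consequence. \emph{Let $\varphi(\theta)$ be real, piecewise constant and of period $\pi$, and let $0<\mu<\pi/2$. There is a product of $2n$ factors $E(\theta)$ and fixed rotations which is within}
\begin{equation}
\delta(n,\mu)=4\sqrt{n+1}\,e^{-n\mu}
\label{eq:hard}
\end{equation}
\emph{of $E(\varphi(\theta))$ whenever $\theta$ is at least $\mu$ from every jump of $\varphi$. If $\varphi$ is odd, the fixed rotations may be taken about $Y$.}

To see this, let $\omega(\theta)=\mathcal{T}_n(\cos\theta/\cos\mu)$, with $\mathcal{T}_n$ the Chebyshev polynomial. Then $|\omega|\leq1$ for $\mu\leq|\theta|\leq\pi/2$, while $\omega(0)\geq e^{n\mu}/2$ because $1/\cos\mu\geq\cosh\mu$. As $\omega$ contains $n+1$ frequencies, the Cauchy--Schwarz inequality shows that the mean of $\omega^2$ is at least $\omega(0)^2/(n+1)$. Normalise $\omega^2$ to a probability density on $[-\pi/2,\pi/2]$. Its mass outside $[-\mu,\mu]$ is at most $\eta=4(n+1)e^{-2n\mu}$. Its convolution $P$ with $e^{i\varphi}$ has degree at most $n$ in $e^{\pm2i\theta}$, satisfies $|P|\leq1$, and has real coefficients if $\varphi$ is odd. At the stated values of $\theta$ we have $2-2\,\mathrm{Re}(Pe^{-i\varphi})\leq4\eta$. Equation~(\ref{eq:norm}) now gives Eq.~(\ref{eq:hard}).

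For example, place the jumps at $0$ and $\pi/2$, and take $\theta=\tau x$ with $\tau=\mu=\pi/(2\kappa+2)$. This gives a CNOT gate with one pulse duration, provided that
\begin{equation}
\delta(n,\mu)\leq\sqrt{2\epsilon},\qquad N=4n .
\label{eq:one}
\end{equation}
The pulses have to be short enough for the strongest coupling and numerous enough for the weakest, so that $N$ grows at least in proportion to $\kappa$.

\section{Correcting over a wide range of exchange strengths}
\label{sec:upper}

Long pulses can resolve the sign of a small $x$ cheaply, but their response is periodic and is useless when $x$ is large. We will use shorter pulses to cancel the action of the long ones whenever that action is unreliable.

\subsection{Two pulse durations}

Fix $1\leq D\leq\kappa$. Suppose that two words $G$ and $A$ satisfy, to within $\delta$,
\begin{align}
G(x)&=\begin{cases}I,&-\kappa\leq x\leq0,\\ E(\alpha/2),&D\leq x\leq\kappa,\end{cases}
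\label{eq:G}\\
A(x)&=\begin{cases}iX,&-D\leq x\leq-1,\\ I,&1\leq x\leq D.\end{cases}
\label{eq:A}
\end{align}
Nothing is assumed about other values of $x$. The word $\tilde G(x)=E(\alpha/2)G(-x)^{-1}$ is within $\delta$ of $I$ on $[-\kappa,-D]$ and of $E(\alpha/2)$ on $[0,\kappa]$. We claim that
\begin{equation}
W=(X\tilde G^{-1}X)\,G\,A\,G^{-1}\,\tilde G\,A^{-1}
\label{eq:join}
\end{equation}
\emph{is a step of height $\alpha$ and accuracy $4\delta$.}

First take $\delta=0$. For $1\leq x\leq D$ we have $A=I$ and $\tilde G=E(\alpha/2)$, so $G$ cancels and $W=E(\alpha)$. For $-D\leq x\leq-1$ we have $G=I$ and $A=iX$, so $W=(X\tilde G^{-1}X)(X\tilde GX)=I$. For $D\leq|x|\leq\kappa$ we have $G=\tilde G$, so $A$ cancels and $W=XG^{-1}XG$. This equals $E(\alpha)$ for positive $x$ and $I$ for negative $x$. In each case we used the values of only four factors, which proves the claim for general $\delta$.

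Both words can be taken from Eq.~(\ref{eq:hard}). For $G$, use $\tau_G=\pi/(2\kappa+D)$ with jumps at $x=D/2$ and $x=\kappa+D/2$, so that $\mu_G=\tau_GD/2$. For $A$, use $\tau_A=\mu_A=\pi/(2D+2)$ with jumps at $x=0$ and $x=D+1$, and conjugate by a rotation taking $Z$ to $X$. With $\alpha=\pi/2$, the CNOT error is at most $\epsilon$ provided that
\begin{equation}
\begin{gathered}
\delta(n_G,\mu_G)\leq\tfrac14\sqrt{2\epsilon},\qquad
\delta(n_A,\mu_A)\leq\tfrac14\sqrt{2\epsilon},\\
N=16n_G+8n_A .
\end{gathered}
\label{eq:two}
\end{equation}
For $\kappa\geq4$ the choice $D=2\sqrt\kappa$ makes both margins of order $\kappa^{-1/2}$. Table~\ref{tab:count} compares the resulting counts with those for one duration.

\begin{table}[tb]
\caption{Sufficient numbers of exchange pulses for a CNOT error of at most $10^{-4}$. The entries can be checked by substitution in Eqs.~(\ref{eq:one}) and (\ref{eq:two}), with $D=2\sqrt\kappa$. Neither family has been optimised.}
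\label{tab:count}
\begin{center}
\begin{tabular}{c|cc|ccc}
\hline\hline
 &\multicolumn{2}{c|}{one duration}&\multicolumn{3}{c}{two durations}\\
$\kappa$&$n$&$N$&$n_G$&$n_A$&$N$\\
\hline
$10^2$&570&2280&64&127&2040\\
$10^4$&72\,000&288\,000&670&1370&21\,680\\
$10^6$&$8.7\times10^6$&$3.48\times10^7$&7400&15\,100&239\,200\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Many pulse durations}

We next build $G$ from many durations. Nesting Eq.~(\ref{eq:join}) one scale at a time would multiply the length at each scale. To avoid this, we make every intermediate result approximately a rotation about $Z$, even where its logical value is ambiguous. Many such results can then be added simply by applying them in succession.

This requires smooth windows. Fix an integer $s\geq1$, and let $\sigma$ be the distribution function of a sum of $s$ independent variables uniform on $[0,1/s]$. It rises from 0 to 1 on $[0,1]$. For $j\leq s$, the derivative $\sigma^{(j)}$ is $s^j$ times a $j$th finite difference of a function with values in $[0,1]$. Hence $|\sigma^{(j)}|\leq(2s)^j$, where for $j=s$ this means that $\sigma^{(s-1)}$ is Lipschitz. For real $M\geq1$ define
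\begin{equation}
\chi_M(\theta)=\sigma(M\theta)-\sigma(M(\theta-1)),\quad0\leq\theta\leq\pi,
\end{equation}
and extend it with period $\pi$. Then $0\leq\chi_M\leq1$ and
\begin{equation}
\chi_M=0\ \text{on}\ [-1,0],\qquad\chi_M=1\ \text{on}\ [1/M,1].
\label{eq:window}
\end{equation}
\emph{For each $|w|\leq\pi$, there is a product $V_w(\theta)$ of fixed rotations and at most $47Ms^2$ factors $E(\theta)$ such that}
\begin{equation}
\|V_w(\theta)-E(w\chi_M(\theta))\|\leq3e^{-s}\quad\text{for all }\theta .
\label{eq:soft}
\end{equation}

We derive this from Favard's inequality~\cite{DL}: a real function of period $2\pi$ whose $(s-1)$th derivative has Lipschitz constant $K$ is within $(\pi/2)K/(n+1)^s$ of a trigonometric polynomial of degree $n$. Let $h=e^{iw\chi_M}$. By the chain rule, $h^{(s)}$ has one term for each partition of a set of $s$ elements. There are at most $s^s$ terms, each bounded by $\pi^s(2sM)^s$. In the variable $2\theta$ we may therefore take $K=(\pi Ms^2)^s$. Choose $n=\lfloor\pi e^2Ms^2\rfloor$ and approximate the real and imaginary parts of $h$ separately. The combined error is at most $\rho=(\pi/\sqrt2)e^{-2s}$. Dividing the approximant by $1+\rho$ gives $P$ with $|P|\leq1$ and $|P-h|\leq2\rho$. Its QSP product has $2n\leq47Ms^2$ factors. By Eq.~(\ref{eq:norm}), its squared error is at most $4\rho<9e^{-2s}$.

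We now perform logic with these windows. A \emph{soft bit} is a function $f(x)$ with values in $[0,1]$. A \emph{call} to $f$ is the matrix $E(wf(x))$ for any fixed $|w|\leq\pi$. A call to $1-f$ is a call to $f$ multiplied by a fixed rotation. For at most $2^s$ soft bits $f_i$, with sum $\Sigma$, we adapt the reduction of Ref.~\onlinecite{HS} and define
\begin{equation}
\mathrm{OR}(f_1,f_2,\ldots)=\chi_s\Big(\frac1s\sum_{j=1}^s\chi_2(2^{-j}\Sigma)\Big).
\label{eq:or}
\end{equation}
This is a soft bit, and it is 0 when all its inputs are 0. If some input is 1, then $1\leq\Sigma\leq2^s$, and $2^{-j}\Sigma\in[1/2,1]$ for some $j$. The argument of $\chi_s$ then lies in $[1/s,1]$, so the output is 1 whatever the other inputs may be. Similarly, $\mathrm{AND}(f_1,\ldots)=1-\mathrm{OR}(1-f_1,\ldots)$ is 1 when all its inputs are 1, and is 0 when any input is 0.

To implement a call to OR, apply Eq.~(\ref{eq:soft}) to the outer window. This gives at most $47s^3$ factors, each a product of the $s$ matrices $E(\chi_2(2^{-j}\Sigma)/s)$. Apply Eq.~(\ref{eq:soft}) again to replace each of these by at most $94s^2$ factors $E(2^{-j}\Sigma)=\prod_iE(2^{-j}f_i)$. A call to OR or AND is thus implemented with at most
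\begin{equation}
Q=4418\,s^6
\end{equation}
calls to each input. The error is at most $3(1+47s^4)e^{-s}\leq Qe^{-s}$.

The inputs to our logic are tests of $x$ on successive scales. Put $b=\kappa^{1/r}$ and $D_k=\kappa b^{-k}$, and fix an integer $1\leq q<r$. For $1\leq k\leq q$ let
\begin{equation}
g_k(x)=\chi_b(x/D_{k-1}),\qquad p_k(x)=1-g_k(-x).
\end{equation}
A call to either is implemented, with error at most $3e^{-s}$, by a word of length at most $47bs^2$ in which every $\tau$ equals $1/D_{k-1}$. By Eq.~(\ref{eq:window}),
\begin{equation}
\begin{aligned}
g_k&=1\ \text{on}\ [D_k,D_{k-1}],& g_k&=0\ \text{on}\ [-D_{k-1},0],\\
p_k&=1\ \text{on}\ [0,D_{k-1}],& p_k&=0\ \text{on}\ [-D_{k-1},-D_k].
\end{aligned}
\label{eq:leaves}
\end{equation}
We want to know whether some $g_k$ is 1 while all the earlier $p_j$ are 1. This is the condition for a carry in an adder, and we evaluate it by lookahead.

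Choose an integer $d\geq1$ and put $m=\lceil r^{1/d}\rceil$. Split $\{1,\ldots,q\}$ repeatedly into at most $m$ consecutive blocks, reaching single indices in at most $d$ rounds. Set $\Gamma_{\{k\}}=g_k$. For a block $\mathcal{I}$ split into $\mathcal{I}_1,\mathcal{I}_2,\ldots$, set
\begin{equation}
\Gamma_{\mathcal I}=\mathop{\mathrm{OR}}_a\,\mathrm{AND}\big(\Gamma_{\mathcal{I}_a},\{p_j:j\in\mathcal{I},\,j<\min\mathcal{I}_a\}\big).
\label{eq:carry}
\end{equation}
These soft bits have two properties at every $x$.
\begin{itemize}
\item[(i)] $\Gamma_{\mathcal I}=1$ if some $k\in\mathcal{I}$ has $g_k=1$ and $p_j=1$ for all $j<k$ in $\mathcal{I}$.
\item[(ii)] $\Gamma_{\mathcal I}=0$ if every $k\in\mathcal{I}$ has either $g_k=0$, or $p_j=0$ for some $j<k$ in $\mathcal{I}$.
\end{itemize}
Both follow by induction on the blocks. For (i), the AND belonging to the block that contains $k$ has all its inputs equal to 1. For (ii), either the AND belonging to $\mathcal{I}_a$ has an input $p_j=0$, or the hypothesis holds within $\mathcal{I}_a$ and $\Gamma_{\mathcal{I}_a}=0$.

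Let $\Gamma=\Gamma_{\{1,\ldots,q\}}$ and use Eq.~(\ref{eq:leaves}). On $[D_k,D_{k-1}]$, property (i) gives $\Gamma=1$. On $[-D_{k-1},-D_k]$ we have $g_1=\cdots=g_k=0$ and $p_k=0$, so (ii) gives $\Gamma=0$. On $[-D_q,0]$ all the $g_k$ vanish, and again $\Gamma=0$. The call $E(\alpha\Gamma/2)$ therefore satisfies Eq.~(\ref{eq:G}) exactly, with $D=D_q$.

We turn this call into a word $G$ by expanding the formula from the top down. The formula has depth at most $2d$, and each gate has at most $r$ inputs. Each $g_k$ occurs once, and each $p_k$ occurs at most $m-1$ times per round. There are thus at most $dmr$ leaves, and at most $(2d+1)dmr$ nodes in all. Each node is called at most $Q^{2d}$ times, and expanding one call adds an error of at most $Qe^{-s}$. Provided that $2^s\geq r$,
\begin{align}
\text{length of }G&\leq47bs^2\,dmr\,Q^{2d},\label{eq:Glen}\\
\text{error of }G&\leq(2d+1)\,dmr\,Q^{2d+1}e^{-s}.\label{eq:Gerr}
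\end{align}

Take $d=\lceil\sqrt{\Lambda/\ln\Lambda}\rceil$ and $s=\lceil c_0\Lambda\rceil$ with $c_0\geq2$, so that $2^s\geq r$. The logarithm of the bound in Eq.~(\ref{eq:Gerr}) is at most $[C(1+\ln c_0)-c_0]\Lambda$. A sufficiently large absolute constant $c_0$ therefore makes the error at most $1/64$ for every $r$. With $c_0$ fixed, $\ln m$ and $d\ln Q$ are both $\mathcal{O}(\sqrt{\Lambda\ln\Lambda})$. Equation~(\ref{eq:Glen}) then shows that \emph{$G$ has length at most $\Phi(r)b$}, with $\Phi(r)\geq1$ as in Eq.~(\ref{eq:Phi}).

It remains to choose $q$, and this choice is what keeps the exchange time small. Let $q$ be the least integer $q\geq0$ for which $D_q\leq\Phi(r)b$. Since $D_{r-1}=b$, we have $q\leq r-1$. Put $D=D_q$.

If $q\geq1$, every $\tau$ in $G$ is at most $1/D_{q-1}<1/[\Phi(r)b]$, so $G$ has weight at most 1. For $A$, take the word for $E(\frac\pi2\chi_D(-x/D))$, now with $s=6$, and conjugate $Z$ to $X$. It satisfies Eq.~(\ref{eq:A}) to within $3e^{-6}<1/64$. Its length is at most $1692D$ and its weight is at most 1692. We join $G$ and $A$ by Eq.~(\ref{eq:join}). If $q=0$, we instead take $W$ to be the word for $E(\alpha\chi_\kappa(x/\kappa))$ with $s=6$.

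In both cases, choosing $\alpha=\pi/8$ gives a step $W$ of height $\pi/8$ and accuracy $1/16$. It uses at most $q+1\leq r$ durations, and
\begin{equation}
\text{length of }W\leq C\Phi(r)\kappa^{1/r},\quad\text{weight of }W\leq C .
\label{eq:W}
\end{equation}

\subsection{Reducing the error}

We now improve this constant accuracy using $\mathcal{O}(\ln(1/\epsilon))$ copies of $W$. The error in $W$ can be a rotation about any axis, so we first form
\begin{equation}
B=YW^{-1}YW .
\end{equation}
This is a step of height $\pi/4$ and accuracy $1/8$. It also obeys $YBY=B^{-1}$ exactly, which means that its Pauli expansion has no $Y$ term. Consequently
\begin{equation}
B=e^{i\psi Y}E(\theta)e^{-i\psi Y},\qquad0\leq\theta\leq\pi,
\end{equation}
where $\psi$ and $\theta$ depend on $x$.

Regard $SU(2)$ as the unit sphere in four dimensions. Then $\theta$ is the arc from $I$ to $B$, and by Eq.~(\ref{eq:norm}) the operator norm measures chords. An arc is at most $\pi/2$ times its chord. Hence $\theta\leq\pi/16$ on $[-\kappa,-1]$, and $|\theta-\pi/4|\leq\pi/16$ on $[1,\kappa]$.

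Let $\varphi$ be the odd function of period $\pi$ which equals 0 on $(0,\pi/8)$ and $\pi/2$ on $(\pi/8,\pi/2)$. Both ranges of $\theta$ are at least $\pi/16$ from its jumps. Take the product described by Eq.~(\ref{eq:hard}) with $\mu=\pi/16$, and substitute $B$ for each factor $E(\theta)$. Call the resulting word $S$. Its fixed rotations are about $Y$ and commute with $e^{i\psi Y}$. It follows that $S$ is within $\delta(n,\pi/16)$ of $I$ on $[-\kappa,-1]$, and of $e^{i\psi Y}(iZ)e^{-i\psi Y}$ on $[1,\kappa]$.

The last matrix anticommutes with $Y$ for every $\psi$. The unknown angle therefore drops out of
\begin{equation}
V=S\,e^{-i\pi Y/4}\,S^{-1}e^{i\pi Y/4},
\end{equation}
which is within $2\delta(n,\pi/16)$ of $I$ on $[-\kappa,-1]$ and of $iY$ on $[1,\kappa]$. Conjugating $Y$ to $Z$ gives a step of height $\pi/2$.

\subsection{Pulse count and gate time}

By Eqs.~(\ref{eq:fid}) and (\ref{eq:hard}), the CNOT error is at most $\epsilon$ once $8\sqrt{n+1}\,e^{-n\pi/16}\leq\sqrt{2\epsilon}$. This holds for some $n\leq C\ln(1/\epsilon)$. The word $V$ contains $8n$ copies of $W^{\pm1}$ and no new durations. Multiplying Eq.~(\ref{eq:W}) by $8n$ proves Eq.~(\ref{eq:main}). For $r=\lceil\ln\kappa\rceil$ we have $\kappa^{1/r}\leq e$, which gives Eq.~(\ref{eq:log}).

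If a layer of single qubit gates takes a time $t_{\rm 1q}$, the whole gate takes
\begin{equation}
(N+1)t_{\rm 1q}+T\leq\Big[(\ln\kappa)^{1+o(1)}t_{\rm 1q}+\frac{C}{\Jm}\Big]\ln\frac1\epsilon .
\end{equation}
With equal pulses the first term in the bracket is of order $\kappa t_{\rm 1q}$. The single qubit gates are the dominant cost in the estimates of Ref.~\onlinecite{Testolin}.

The durations need not be set in accurate ratios. Suppose that all pulses of the $k$th duration have their area multiplied by an unknown factor in $[1/2,2]$, which may differ for each $k$. Replace every window $\chi_M(\pm x/D')$ that acts directly on $x$ by $\chi_{4M}(\pm x/2D')$. Equations~(\ref{eq:A}) and (\ref{eq:leaves}) still hold, as does the case $q=0$. Equation~(\ref{eq:main}) then follows with a larger constant.

The pulses must, however, be reproducible. A drift $\delta J$ during the gate can add an operator error of up to $3T\max|\delta J|$. Our guarantee thus requires the drift to be small compared with $\Jm$, which is demanding for the most strongly coupled pairs. The constants are also large. At 40~ns per layer~\cite{Testolin}, the single qubit gates for $\kappa=10^4$ in Table~\ref{tab:count} take about 0.9~ms with two durations and 12~ms with one. We do not claim that these unoptimised sequences meet a decoherence threshold in present devices.

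\section{The role of distinct pulse durations}

We now bound the cost of any sequence of the form of Eq.~(\ref{eq:model}) whose error is at most $\epsilon\leq1/10$ throughout $[\Jm,\JM]$. The sequence may rotate both qubits and need not isolate the Ising term.

The angle $\Theta(U,U')=\arccos(|\Tr\,U^\dagger U'|/4)$ is the Fubini--Study distance between $U$ and $U'$ regarded as vectors. It obeys the triangle inequality and is unchanged when both arguments are multiplied by the same unitary. For single qubit unitaries $u$ and $v$,
\begin{equation}
|\Tr[U_{\rm CNOT}(u\otimes v)]|\leq|\Tr\,v|+|\Tr\,Xv|\leq2\sqrt2 .
\label{eq:local}
\end{equation}
Every product gate is therefore at an angle of at least $\pi/4$ from the CNOT gate.

The eigenvalues of $H$ are $J,J,J,-3J$, so $\sin\Theta(e^{-iHt},I)=(\sqrt3/2)|\sin2Jt|$. By concavity of the sine,
\begin{equation}
\Theta(e^{-iHt},I)\leq\frac{\sqrt3\,\pi}{2}\,\mathrm{dist}\Big(\frac{2Jt}{\pi},\mathbb{Z}\Big).
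\label{eq:pulse}
\end{equation}
Dirichlet's approximation theorem~\cite{Cassels} states that, for any real $y_1,\ldots,y_r$ and real $\kappa>1$, there is an integer $1\leq\nu\leq\kappa$ for which every $\nu y_k$ is within $\kappa^{-1/r}$ of an integer. Apply it to $y_k=2\Jm t_k/\pi$, with $t_k$ running over the $r$ distinct durations. At the allowed coupling $J=\nu\Jm$, Eq.~(\ref{eq:pulse}) places $U(J)$ within an angle $(\sqrt3\pi/2)N\kappa^{-1/r}$ of the product gate $L_N\cdots L_0$. Hence
\begin{equation}
N\geq\frac{2}{\sqrt3\,\pi}\Big[\frac\pi4-\arccos(1-\epsilon)\Big]\kappa^{1/r}\geq0.12\,\kappa^{1/r}.
\label{eq:lowN}
\end{equation}

For fixed $r$ and $\epsilon$ this matches Eq.~(\ref{eq:main}) up to a constant. For $\kappa=10^6$ and $\epsilon=10^{-4}$ it shows that every sequence with one duration needs more than 280\,000 pulses, so none can match the two-duration entry in Table~\ref{tab:count}. Since $r\leq N$, it also gives $N\ln(N/0.12)\geq\ln\kappa$ for arbitrary durations. Thus
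\begin{equation}
N\geq[1-o(1)]\frac{\ln\kappa}{\ln\ln\kappa}.
\end{equation}
Together with Eq.~(\ref{eq:log}), this shows that the least possible pulse count at fixed error is $(\ln\kappa)^{1+o(1)}$.

The exchange time is bounded by a standard argument from approximation theory. Use units in which $\Jm=1$, and let $f(J)=1-\mathcal{F}(J)^2$. This is a finite sum of exponentials with frequencies in $[-4T,4T]$, and $0\leq f\leq1$ for all real $J$. Bernstein's inequality~\cite{Boas} for such functions gives $|f^{(n)}|\leq(4T)^n$. The Taylor polynomial of degree $n-1$ about $J=1$ is therefore within $\rho=(4T)^n/n!$ of $f$ on $[0,2]$.

As $\kappa\geq2$, we have $f\leq2\epsilon$ on $[1,2]$, so the polynomial is bounded there by $2\epsilon+\rho$. By the extremal property of Chebyshev polynomials, its modulus at 0 exceeds this bound by a factor of at most $\mathcal{T}_{n-1}(3)\leq6^{n-1}$. On the other hand $f(0)\geq1/2$, by Eq.~(\ref{eq:local}). We obtain
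\begin{equation}
\tfrac12\leq\rho+6^{n-1}(2\epsilon+\rho)\leq\tfrac13\,6^n(\epsilon+\rho).
\end{equation}
The choice $n=\lfloor\log_6(1/\epsilon)\rfloor\geq1$ gives $(24T)^n\geq n!/2\geq(n/e)^n$. Restoring units,
\begin{equation}
T\geq\frac{\lfloor\log_6(1/\epsilon)\rfloor}{24e\,\Jm},
\label{eq:lowT}
\end{equation}
which matches Eq.~(\ref{eq:main}) up to an absolute constant.

This bound also explains the cost of the earlier methods. If every pulse has $\JM t_k$ bounded by a constant, then $N\geq T/\max_kt_k$ is at least of order $\kappa\ln(1/\epsilon)$. This covers BB1 and its concatenations in their working range. It also covers every sequence with one duration $t$. In that case $[\Jm t,\JM t]$ cannot contain a multiple of $\pi/2$, at which $U$ would be a product gate, and so $\JM t<\pi$. No optimisation within these families can achieve the scaling of Eq.~(\ref{eq:main}) for $r\geq2$.

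\section{Conclusions}

We have determined how the length of a robust CNOT sequence depends on the spread $\kappa$ of the exchange coupling. At fixed error the least number of pulses is of order $\kappa^{1/r}$ with $r$ pulse durations, and is $(\ln\kappa)^{1+o(1)}$ when the durations are unrestricted. Both are attained without characterisation, and with an exchange time within a constant factor of the minimum. The factor $(\ln\kappa)^{o(1)}$ remains undetermined, and for $r\geq2$ we have not shown that the factor $\ln(1/\epsilon)$ in the pulse count is necessary. For applications, the natural next step is to optimise the two-duration sequence of Eq.~(\ref{eq:join}) in the presence of drift and single qubit errors.

\begin{thebibliography}{99}
\bibitem{Kane} B. E. Kane, Nature \textbf{393}, 133 (1998).
\bibitem{Koiller} B. Koiller, X. Hu, and S. Das Sarma, Phys. Rev. Lett. \textbf{88}, 027903 (2002).
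\bibitem{Wellard} C. J. Wellard \emph{et al.}, Phys. Rev. B \textbf{68}, 195209 (2003).
\bibitem{Wimperis} S. Wimperis, J. Magn. Reson. A \textbf{109}, 221 (1994).
\bibitem{Jones} J. A. Jones, Phys. Rev. A \textbf{67}, 012317 (2003).
\bibitem{Hill} C. D. Hill, \emph{Robust CNOT gates from almost any interaction}, arXiv:quant-ph/0610059.
\bibitem{Testolin} M. J. Testolin, C. D. Hill, C. J. Wellard, and L. C. L. Hollenberg, \emph{A precise CNOT gate in the presence of large fabrication induced variations of the exchange interaction strength}, arXiv preprint (January 2007).
\bibitem{Ichikawa} T. Ichikawa, U. G\"ung\"ord\"u, M. Bando, Y. Kondo, and M. Nakahara, Phys. Rev. A \textbf{87}, 022323 (2013).
\bibitem{Ivanov} S. S. Ivanov and N. V. Vitanov, \emph{Composite two-qubit gates}, arXiv:1503.08788.
\bibitem{Wu} Z. Wu and M. Rimbach-Russ, \emph{Noise-protected two-qubit gate using anisotropic exchange interaction}, arXiv:2603.13039.
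\bibitem{LYC} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X \textbf{6}, 041067 (2016).
\bibitem{EY} A. Eremenko and P. Yuditskii, J. Anal. Math. \textbf{101}, 313 (2007).
\bibitem{Kimmel} S. Kimmel, G. H. Low, and T. J. Yoder, Phys. Rev. A \textbf{92}, 062315 (2015).
\bibitem{Kalra} R. Kalra, A. Laucht, C. D. Hill, and A. Morello, Phys. Rev. X \textbf{4}, 021044 (2014).
\bibitem{Kitaev} A. Yu. Kitaev, arXiv:quant-ph/9511026.
\bibitem{Barrington} D. A. Barrington, J. Comput. Syst. Sci. \textbf{38}, 150 (1989).
\bibitem{Cleve} R. Cleve, Comput. Complexity \textbf{1}, 91 (1991).
\bibitem{AMP} F. Ablayev, C. Moore, and C. Pollett, \emph{Quantum and stochastic branching programs of bounded width}, in Proc. ICALP 2002.
\bibitem{Maslov} D. Maslov, J.-S. Kim, S. Bravyi, T. J. Yoder, and S. Sheldon, \emph{Quantum advantage for computations with limited space}, arXiv:2008.06478.
\bibitem{Rossi} Z. M. Rossi, J. L. Ceroni, and I. L. Chuang, \emph{Modular quantum signal processing in many variables}, arXiv:2309.16665.
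\bibitem{Weinberger} A. Weinberger and J. L. Smith, Natl. Bur. Stand. Circ. \textbf{591}, 3 (1958).
\bibitem{HS} P. H{\o}yer and R. \v{S}palek, Theory Comput. \textbf{1}, 81 (2005).
\bibitem{Haah} J. Haah, Quantum \textbf{3}, 190 (2019).
\bibitem{Chao} R. Chao, D. Ding, A. Gily\'en, C. Huang, and M. Szegedy, arXiv:2003.02831.
\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation} (Springer, 1993), Chap.~7.
\bibitem{Cassels} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation} (Cambridge University Press, 1957), Chap.~I.
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, 1954), Chap.~11.
\end{thebibliography}

\end{document}
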